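\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Shorter Transformations for Bichromatic Compatible Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Given $n$ red and $n$ blue points in general position, a \emph{$BR$-matching} pairs the red points with the blue points by non-crossing segments, and two $BR$-matchings are \emph{compatible} if no segment of one crosses a segment of the other. We prove that any $BR$-matching can be transformed into any other in at most $n-1$ compatible steps, and that $4\lfloor n/5\rfloor$ steps are sometimes necessary. The previous bounds were $2n$ and $n/2$. The upper bound comes from a lattice structure on $BR$-matchings that is defined by winding numbers. We also determine the exact distance between any two $BR$-matchings when the winding number of each step may take only two consecutive values. For such steps, the largest possible distance is exactly $n-1$.
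\end{abstract}

\section{Introduction}

A \emph{geometric matching} of a planar point set is a set of pairwise disjoint segments whose endpoints belong to the set. It is \emph{perfect} if it covers all the points. Two matchings of the same point set are \emph{compatible} if their union has no crossing; they are allowed to share segments. A \emph{transformation of length $k$} from $M$ to $M'$ is a sequence of perfect matchings $M=M_0,\ldots,M_k=M'$ in which consecutive terms are compatible. The reconfiguration problem for matchings asks whether a transformation always exists, and how long it has to be.

Without colors, transformations are short. Aichholzer et al.~\cite{Compatible} showed that length $O(\log n)$ suffices for any two perfect matchings of $2n$ points, and Razen~\cite{Razen} gave a lower bound of $\Omega(\log n/\log\log n)$.

The situation changes when the points are colored. Throughout, $P=B\cup R$ consists of $n$ blue and $n$ red points, no three on a line. A \emph{$BR$-matching} is a perfect geometric matching of $P$ in which each segment joins a red point to a blue point, and from now on all the matchings of a transformation must be $BR$-matchings. The \emph{compatible bichromatic matching graph} $G_P$ has the $BR$-matchings as its nodes and the compatible pairs as its edges. Let $D(n)$ be the largest diameter of $G_P$ over all such sets $P$.

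Answering a question from~\cite{AHV}, Aloupis, Barba, Langerman and Souvaine~\cite{ABLS} proved that $G_P$ is connected. Their upper bound on $D(n)$ is exponential, and they gave a set in convex position showing that $D(n)\ge n/2$ for even $n$. Aichholzer, Barba, Hackl, Pilz and Vogtenhuber~\cite{ABHPV} then proved that $D(n)\le 2n$. To our knowledge, these are the best bounds to date. Both upper bounds are obtained by transforming $M$ and $M'$ into one canonical matching, which is built from ham-sandwich cuts.

We improve both sides, and show that
\[
4\lfloor n/5\rfloor\;\le\; D(n)\;\le\; n-1 .
\]
This reduces the asymptotic ratio between the two bounds from $4$ to $5/4$. We do not determine the exact constant.

Our transformation uses no canonical matching. The difference of two $BR$-matchings is a union of closed polygons, so it has a winding number around each point of the plane. We show that one compatible step can always reduce the range of this winding number by one, and that the range is at most $n-1$. For the lower bound, we construct a set with two reference points at which the difference of the winding numbers has to change by $4\lfloor n/5\rfloor$, but can change by only one per step.

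Measuring distance by such a range is an idea from topology. It underlies Kakimizu's distance formula for spanning surfaces of a link~\cite{Kakimizu}, and Irmer's formula for simple paths between homologous multicurves~\cite{Irmer}. Height functions and lattices are also classical for tilings, and for perfect matchings of a fixed plane bipartite graph~\cite{Thurston,Propp}; for metrics defined by a lattice with a shift, see~\cite{Haettel}. In our setting there is no fixed plane graph, and the cut-and-paste operations of the topological proofs produce bent curves. What has to be shown is that these curves can be replaced by straight, disjoint, bichromatic segments without losing control of the winding number. Our proofs do not depend on any of the results cited above.

\section{Winding numbers of matchings}\label{sec:main}

A \emph{chain} is a finite integer combination of directed segments. Reversing a segment changes its sign, and a segment is identified with the sum of the pieces of any subdivision of it. A chain $\kappa$ is \emph{closed} if it is an integer combination of closed polygons or, equivalently, if the coefficients entering and leaving each point balance. The \emph{winding number} $w_\kappa$ of a closed chain is the integer-valued function that is locally constant off the segments of $\kappa$, vanishes far away, and increases by the coefficient of a directed segment when that segment is crossed from right to left. It depends linearly on $\kappa$. Maxima of such functions and inequalities between them always refer to points outside finitely many lines.

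We regard a $BR$-matching as a chain by directing its segments from red to blue. The difference of two $BR$-matchings is then closed, and we define
\[
\delta(M,M')=\max w_{M'-M}-\min w_{M'-M}.
\]
This function is symmetric, satisfies the triangle inequality, and vanishes only if $M=M'$.

\begin{observation}\label{obs:unit}
If $\delta(M,M')\le 1$, then $M$ and $M'$ are compatible.
\end{observation}

Indeed, $w_{M'-M}$ takes three different values around a crossing of $M$ and $M'$. A step from $M$ to $M'$ with $\delta(M,M')=1$ is called a \emph{unit step}.

Fix a $BR$-matching $M^*$ and let $h_M=w_{M-M^*}$. A \emph{height} of $M$ is any function $h_M+c$ with $c\in\mathbb Z$. The difference between a height of $M'$ and a height of $M$ is $w_{M'-M}$ plus a constant, so the choice of $M^*$ plays no role. Our main tool is the following interpolation lemma, which is proved in Section~\ref{sec:taut}.

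\begin{lemma}\label{lem:interpolation}
Let $\F\neq\emptyset$ and $\G$ be finite sets of heights of $BR$-matchings of $P$ such that $f\le g$ for all $f\in\F$ and $g\in\G$. Then some $BR$-matching of $P$ has a height $h$ such that $f\le h\le g$ for all $f\in\F$ and $g\in\G$. Moreover, $h=\max\F$ outside the convex hull of $P$.
\end{lemma}

\begin{lemma}\label{lem:unitdistance}
For any two $BR$-matchings $M$ and $M'$, the least number of unit steps that transform $M$ into $M'$ is exactly $\delta(M,M')$.
\end{lemma}
\begin{proof}
Let $k=\delta(M,M')$. At least $k$ unit steps are needed, by the triangle inequality. We show by induction that $k$ suffice, the case $k=0$ being trivial. For $k\ge1$, choose heights $f$ of $M$ and $g$ of $M'$ with $0\le g-f\le k$, and let
\[
\F=\{f,\ g-k+1\},\qquad \G=\{f+1,\ g\}.
\]
Each member of $\F$ is at most each member of $\G$. By Lemma~\ref{lem:interpolation}, some $BR$-matching $N$ has a height $h$ with $0\le h-f\le1$ and $0\le g-h\le k-1$. Hence $\delta(M,N)\le1$ and $\delta(N,M')\le k-1$, and we apply the induction hypothesis to $N$ and $M'$.
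\end{proof}

Next we bound $\delta$. As an abstract graph on $P$, the union $M\cup M'$ consists of common segments and of cycles that alternate between $M$ and $M'$. Let $c(M,M')$ be its number of components. The same count governs the flip distance of uncolored matchings in convex position~\cite{HHN}.

\begin{lemma}\label{lem:range}
Any two $BR$-matchings satisfy $\delta(M,M')\le n-c(M,M')$.
\end{lemma}
\begin{proof}
The chain $M'-M$ is the sum of the alternating cycles, each directed consistently. It suffices to prove that a cycle $C$ with $2k$ segments satisfies $w_C(x)-w_C(y)\le k-1$ for all points $x$ and $y$. The lemma follows by summing over all components, where a common segment counts as $k=1$.

Suppose that $w_C(x)-w_C(y)\ge k$. After moving $x$ and $y$ slightly, the line $\ell$ through them contains no vertex and no self-crossing of $C$. We take $\ell$ to be vertical. Call a segment of $C$ \emph{inner} if it crosses $\ell$ between $x$ and $y$, and \emph{outer} if it crosses $\ell$ elsewhere. The function $w_C$ vanishes at both ends of $\ell$ and changes by $\pm1$ at each crossing. Hence there are at least $k$ inner and at least $k$ outer segments. It follows that there are exactly $k$ of each kind, that all inner segments cross $\ell$ in one direction, and that all outer segments cross it in the other. Consecutive segments of $C$ cross $\ell$ in opposite directions, so inner and outer segments alternate along $C$. Thus the inner segments all belong to the same matching, and are pairwise disjoint.

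An outer segment crosses $\ell$ either above both of its neighbors in $C$ or below both. It meets one neighbor to the left of $\ell$ and the other to the right. Therefore one neighbor has a larger slope than it, and the other has a smaller slope. Consequently, a segment $e^+$ of $C$ of maximum slope and a segment $e^-$ of minimum slope are both inner, and their slopes differ.

As $e^+$ and $e^-$ are disjoint, their supporting lines meet at a point $q\notin\ell$ that is missed by at least one of the two segments. After a rotation by $\pi$ and a reflection in a horizontal line, if needed, we may assume that $q$ lies to the left of $\ell$ and that $q\notin e^+$. The left endpoint $p$ of $e^+$ then lies strictly between $q$ and $\ell$, and hence above the line supporting $e^-$. Let $e$ be the other segment of $C$ at $p$. Its slope is less than that of $e^+$, so it crosses $\ell$ below $e^+$. Since $e$ is outer, it also crosses $\ell$ below $e^-$. Thus, from left to right, $e$ passes from above the line supporting $e^-$ to below it. This contradicts the minimality of the slope of $e^-$.
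\end{proof}

Observation~\ref{obs:unit} and Lemmas~\ref{lem:unitdistance} and~\ref{lem:range} give the upper bound.

\begin{theorem}\label{thm:upper}
Let $P=B\cup R$ be in general position with $|B|=|R|=n$. Any two $BR$-matchings $M$ and $M'$ of $P$ are joined by a transformation of length $\delta(M,M')\le n-c(M,M')$. In particular, the diameter of $G_P$ is at most $n-1$.
\end{theorem}

The proof of the lower bound is given in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
For every $n\ge5$, some set $P=B\cup R$ in general position with $|B|=|R|=n$ has two $BR$-matchings at distance at least $4\lfloor n/5\rfloor$ in $G_P$.
\end{theorem}

\begin{corollary}
For every $n\ge1$, we have $4\lfloor n/5\rfloor\le D(n)\le n-1$.
\end{corollary}

If $N$ and $N'$ are compatible, then the cycles of $N\cup N'$ are pairwise disjoint simple polygons. Each polygon contributes $+1$ or $-1$ to $w_{N'-N}$ at the points that it encloses. We call the step from $N$ to $N'$ \emph{unnested} if none of these polygons encloses another. Unit steps and unnested steps both satisfy $|w_{N'-N}|\le1$. For steps with this property, the bound $n-1$ is best possible.

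\begin{theorem}\label{thm:spiral}
For every $n\ge2$, some set $P=B\cup R$ in general position with $|B|=|R|=n$ has two $BR$-matchings $M$ and $M'$ such that every transformation from $M$ to $M'$ by unit or unnested steps has length at least $n-1$. Hence the largest possible distance under unit steps is exactly $n-1$.
\end{theorem}
\begin{proof}
For $1\le i\le 2n$, let $p_i=(-3)^i\,(-1,i)$, colored red if $i$ is odd and blue if $i$ is even. Let
\[
M=\{p_jp_{j+1}: j\text{ odd}\},\qquad M'=\{p_jp_{j+1}: j\text{ even},\ j<2n\}\cup\{p_1p_{2n}\}.
\]
The linear function $\lambda_j$ that equals $1$ at $p_j$ and at $p_{j+1}$ satisfies
\[
\lambda_j(p_i)=(-3)^{i-j}\Bigl(1-\tfrac43(i-j)\Bigr).
\]
This value is less than $1$ if $i<j$. It is also less than $1$ if $i=2n$ and $j<2n$ is even. Hence $M$ and $M'$ are both non-crossing.

For odd $i$ and even $j$, the segment from $p_i$ to $p_j$ crosses the vertical axis from right to left, at ordinate $(j-i)/(3^{-i}+3^{-j})$. So no segment of $M$ crosses the axis below the origin $o$, while $n-1$ segments of $M'$ do. Therefore $|w_{M'-M}(o)|=n-1$. These properties survive a small perturbation into general position. Winding numbers add up along a transformation, and each allowed step contributes at most $1$ in absolute value at $o$. The last claim now follows from Lemmas~\ref{lem:unitdistance} and~\ref{lem:range}.
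\end{proof}

\section{Plane flows and basic tools}\label{sec:tools}

The maximum of two heights is usually not the height of a $BR$-matching, because it jumps along paths that bend at the crossings of the two matchings. In this section we define a class of chains that allows such bends, together with an operator that shortens them.

\subsection{Flows}

Fix a finite set $V\supseteq P$ in the convex hull of $P$. It need not be in general position. A \emph{$V$-edge} is a segment that joins two points of $V$ and contains no other point of $V$. A \emph{flow} $\varphi$ is a chain of $V$-edges whose net outflow is $+1$ at each red point, $-1$ at each blue point, and $0$ at each point of $V\setminus P$. The \emph{edges} of $\varphi$ are the $V$-edges with a nonzero coefficient, and we direct them so that their coefficients are positive. The \emph{length} of $\varphi$ is the sum of the lengths of its edges, weighted by their coefficients. A flow is \emph{plane} if its edges meet only at common endpoints.

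A \emph{height} of $\varphi$ is a function $w_{\varphi-M^*}+c$ with $c\in\mathbb Z$. It equals $c$ outside the convex hull of $P$. Every $BR$-matching, subdivided at $V$, is a plane flow, and the two notions of height agree.

\begin{lemma}\label{lem:max}
Let $\F$ be a finite nonempty set of heights of $BR$-matchings. If $V$ contains all crossings between segments of these matchings, then $\max\F$ is a height of a plane flow.
\end{lemma}
\begin{proof}
Subdividing the matchings at $V$ gives a plane graph $H$. Let $f_0\in\F$ be a height of the matching $N_0$. The function $u=\max_{f\in\F}(f-f_0)$ is integer-valued and constant on each face of $H$. Give each directed edge of $H$ the value of $u$ on its left minus the value of $u$ on its right. These differences telescope around each vertex, so they define a closed chain $\kappa$, and $u-w_\kappa$ is constant. Hence $N_0+\kappa$ is a flow with all its edges in $H$, and $f_0+u=\max\F$ is one of its heights.
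\end{proof}

\subsection{Shortcutting a corner}

Let $\varphi$ be a plane flow. Let $va$ and $vb$ be two of its edges that bound a sector of angle less than $\pi$ at $v$, such that no other edge at $v$ enters this sector. The sector is a \emph{corner} if one of the two edges is directed toward $v$ and the other away from $v$. A corner lies either to the left of both directed edges, in which case it is a \emph{peak}, or to the right of both, in which case it is a \emph{pit}.

Given a corner, let $K$ be the convex hull of the points of $V\setminus\{v\}$ in the closed triangle $avb$. Let $\Gamma$ be the part of the boundary of $K$ between $a$ and $b$ that faces $v$; it may be just the segment $ab$. Since $va$ and $vb$ are $V$-edges, $\Gamma$ meets them only at $a$ and $b$. So $va$, $vb$ and $\Gamma$ bound a simple polygon $T$, whose interior is disjoint from $K$ and from $V$.

A segment with endpoints in $V$ meets the interior of $T$ in a union of open segments. We call their closures \emph{chords} of $T$. A chord cannot have both endpoints on $\Gamma$, because it would then lie in $K$.

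\begin{observation}\label{obs:chord}
Every chord of $T$ has an endpoint in $(va\cup vb)\setminus\{a,b\}$.
\end{observation}

The operator \textsc{Shortcut} reroutes one unit of flow from the path formed by $va$ and $vb$ to the path $\Gamma$. Equivalently, it subtracts the counterclockwise boundary of $T$ from $\varphi$ at a peak, and adds it at a pit. Thus it lowers the height by one on $T$ at a peak, raises it by one on $T$ at a pit, and leaves it unchanged elsewhere.

\begin{lemma}\label{lem:shortcut}
No edge of $\varphi$ meets the interior of $T$, and \textsc{Shortcut} produces a plane flow that is strictly shorter than $\varphi$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:chord}, an edge that meets the interior of $T$ also meets $va\cup vb$ at a point other than $a$ and $b$. As $\varphi$ is plane, this point is the endpoint $v$. The edge then enters the corner at $v$, which is impossible.

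The only possible new edges are the $V$-edges along $\Gamma$. An edge of $\varphi$ that crossed one of them would meet the interior of $T$, so the new flow is plane. The length changes by at most $|\Gamma|-|va|-|vb|$. This is negative, because $\Gamma$ is a convex path in the triangle $avb$ that avoids $v$.
\end{proof}

\subsection{Matchings as barriers}

A shortcut never moves the height of a flow past the height of a $BR$-matching. This is where we use that the segments of a matching are straight and disjoint.

\begin{lemma}\label{lem:barrier}
Let $h$ be a height of $\varphi$ and let $f$ be a height of a $BR$-matching $N$. If the corner is a peak and $f\le h$, then $f\le h-1$ on $T$. If it is a pit and $f\ge h$, then $f\ge h+1$ on $T$.
\end{lemma}
\begin{proof}
We treat the peak; a reflection of the plane gives the other case. The function $u=h-f\ge0$ equals $w_{\varphi-N}$ plus a constant. By Lemma~\ref{lem:shortcut}, it is constant on each of the pieces into which $N$ cuts the interior of $T$. Suppose that $u=0$ on a piece $Z$. We say that $Z$ \emph{borders} $va$ (or $vb$) if its boundary contains a part of that edge of positive length.

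First, $Z$ borders $va$ or $vb$. This is clear if $N$ misses the interior of $T$. Otherwise, the boundary of $Z$ contains a chord that lies on a segment of $N$. By Observation~\ref{obs:chord}, this chord has an endpoint $q\in(va\cup vb)\setminus\{a,b\}$. No other chord from $N$ ends at $q$, because the segments of $N$ are disjoint and $T$ is convex near $q$. So the chord splits a neighborhood of $q$ in $T$ into two sectors, each bordering $va$ or $vb$, and $Z$ contains one of them.

Second, if $Z$ borders one of these two edges, then that edge is contained in a segment of $N$. Otherwise no segment of $N$ overlaps it, since it is a $V$-edge. Leaving $Z$ across this edge of the peak would then decrease $u$ by the coefficient of the edge, and make $u$ negative.

Hence we may assume that $va$ lies in a segment $s$ of $N$. The segment $s$ misses the interior of $T$, and all other segments of $N$ have positive distance from $va$. Therefore $Z$ contains all interior points of $T$ that are sufficiently close to $va$, including those near $v$. So $Z$ also borders $vb$, and $vb$ lies in a segment $s'$ of $N$. The segments $s$ and $s'$ both contain $v$, and they are distinct because $va$ and $vb$ are not collinear. This contradicts that $N$ is a matching.
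\end{proof}

\section{Taut flows}\label{sec:taut}

We now prove Lemma~\ref{lem:interpolation} by pulling a flow tight between the given heights. A plane flow is \emph{taut} if it has no corner.

\begin{lemma}\label{lem:taut}
Every taut plane flow is a $BR$-matching, subdivided at $V$.
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ has both an incoming and an outgoing edge. Among the sectors between consecutive edges at $v$, at least two are bounded by one incoming and one outgoing edge. Neither is a corner, so both have angle at least $\pi$. Hence $v$ has exactly two edges, and they are collinear.

This applies to every point of $V\setminus P$ that has an edge, and its two edges then have equal coefficients. So the edges of the flow join up into directed segments with endpoints in $P$, and these segments meet only at common endpoints. If a point of $P$ had both an incoming and an outgoing segment, the two would be collinear, and $P$ would contain three points on a line. Thus each point of $P$ has only outgoing or only incoming segments. Its net outflow is $\pm1$, so it has exactly one segment, of coefficient $1$. This segment is outgoing if the point is red and incoming if it is blue.
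\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interpolation}]
Let $V$ consist of $P$ and of all crossings between segments of the matchings whose heights are in $\F$. Let $c$ be the value of $\max\F$ outside the convex hull of $P$. Call a plane flow $\varphi$ \emph{admissible} if its height $h=w_{\varphi-M^*}+c$ satisfies $f\le h\le g$ for all $f\in\F$ and $g\in\G$. By Lemma~\ref{lem:max}, there is an admissible flow. Only finitely many flows have length below any given bound, so there is a shortest admissible flow $\varphi$.

Suppose that $\varphi$ has a peak, and apply \textsc{Shortcut} to it. By Lemma~\ref{lem:shortcut}, the result is a shorter plane flow. Its height is obtained by lowering $h$ by one on $T$. It is therefore still at most every $g\in\G$, and by Lemma~\ref{lem:barrier} it is still at least every $f\in\F$. This contradicts the choice of $\varphi$. A pit is excluded in the same way, with the roles of $\F$ and $\G$ exchanged. Hence $\varphi$ is taut, and it is a $BR$-matching by Lemma~\ref{lem:taut}.
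\end{proof}

\begin{corollary}
The $BR$-matchings of $P$ form a lattice under the order in which $M\preceq M'$ if and only if $w_{M'-M}\ge0$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:interpolation} with $\F=\{h_M,h_{M'}\}$, and with $\G$ the set of all $h_N$ such that $M\preceq N$ and $M'\preceq N$. The resulting height vanishes far away, so it equals $h_J$ for a $BR$-matching $J$. This $J$ is the least upper bound of $M$ and $M'$. A reflection of the plane reverses the order, so greatest lower bounds exist as well.
\end{proof}

\section{Clustered point sets}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The construction consists of two mirror-symmetric halves with reference points $z$ and $\bar z$. The winding number around each of these points has to change by $2\lfloor n/5\rfloor$, in opposite directions. We show that no step can make progress at both points.

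\subsection{The construction}

Write $n=5m+t$ with $m\ge1$ and $0\le t\le4$. Consider the \emph{anchors}
\[
r_1=(-2,-4),\qquad r_2=(0,-2),\qquad r_3=(2,-4),\qquad r_4=(-8,6),\qquad r_5=(8,6),
\]
and let $b_i$ be the mirror image of $r_i$ in the horizontal axis. Let $z=(0,-3)$ and $\bar z=(0,3)$; see Fig.~\ref{fig:lower}.

Place a cluster $R_i$ of red points within a small distance $\varepsilon$ of each $r_i$. The cluster $R_3$ has $m+t$ points and the others have $m$ points. The cluster $R_1$ lies on the line $r_1r_2$, the clusters $R_2$ and $R_3$ lie on the line $r_2r_3$, and $R_4$ and $R_5$ lie on the circle of radius $10$ about the origin. Let $B_i$ be the mirror image of $R_i$, colored blue. A segment between $R_i$ and $B_j$ has \emph{type} $R_iB_j$, and it is a \emph{bridge} if $i,j\le3$. The \emph{mirror version} of a statement is obtained by exchanging $R_i$ with $B_i$ for every $i$, $z$ with $\bar z$, and downward with upward.

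\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.55]
\coordinate (r1) at (-2,-4); \coordinate (r2) at (0,-2); \coordinate (r3) at (2,-4);
\coordinate (r4) at (-8,6); \coordinate (r5) at (8,6);
\coordinate (b1) at (-2,4); \coordinate (b2) at (0,2); \coordinate (b3) at (2,4);
\coordinate (b4) at (-8,-6); \coordinate (b5) at (8,-6);
\draw[thick] (r1)--(b5) (r2)--(b4) (r3)--(b1) (r4)--(b3) (r5)--(b2);
\draw[thick,dashed] (r5)--(b1) (r4)--(b2) (r1)--(b3) (r3)--(b4) (r2)--(b5);
\foreach \p in {r1,r2,r3,r4,r5} \fill[red] (\p) circle (0.17);
\foreach \p in {b1,b2,b3,b4,b5} \fill[blue] (\p) circle (0.17);
\fill (0,-3) circle (0.07); \fill (0,3) circle (0.07);
\node[below] at (0,-3) {$z$}; \node[above] at (0,3) {$\bar z$};
\node[left] at (r1) {$R_1$}; \node[above] at (r2) {$R_2$}; \node[right] at (r3) {$R_3$};
\node[left] at (r4) {$R_4$}; \node[right] at (r5) {$R_5$};
\node[left] at (b1) {$B_1$}; \node[below] at (b2) {$B_2$}; \node[right] at (b3) {$B_3$};
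\node[left] at (b4) {$B_4$}; \node[right] at (b5) {$B_5$};
\end{tikzpicture}
\caption{The matchings $M$ (solid) and $M'$ (dashed) for $n=5m$. Each dot stands for $m$ points and each segment for $m$ segments.}
\label{fig:lower}
\end{figure}

\begin{lemma}\label{lem:geometry}
For sufficiently small $\varepsilon$, the following statements and their mirror versions hold.
\begin{enumerate}
\item[(a)] The points of $B_4\cup B_5$ are vertices of the convex hull of $P$.
\item[(b)] The bichromatic segments that meet the downward vertical ray from $z$ are exactly those of types $R_1B_5$ and $R_3B_4$.
\item[(c)] Every segment of type $R_1B_5$ crosses every segment of type $R_3B_4$.
\item[(d)] Every segment of type $R_2B_4$ crosses every bridge from $R_1$, and every segment of type $R_2B_5$ crosses every bridge from $R_3$.
\item[(e)] Bridges of types $R_iB_j$ and $R_{i'}B_{j'}$ cross whenever $i<i'$ and $j>j'$.
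\item[(f)] Let $p\in R_i$ with $i\le3$. Suppose that a bichromatic segment $s$ meets the segment $zp$, other than by sharing the endpoint $p$. Then $s$ has type $R_1B_5$ if $i=1$, type $R_2B_4$ if $i=2$, and type $R_3B_4$ if $i=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) holds because these points lie on the circle and no point of $P$ lies outside it. For (b)--(e) it suffices to check the segments between anchors. The segments $r_1b_5$ and $r_3b_4$ cross at $(0,-22/5)$, and no other segment $r_ib_j$ meets the vertical axis below $r_2$. This gives (b) and (c). The segment $r_2b_4$ crosses $r_1b_1$, $r_1b_2$ and $r_1b_3$ at abscissas $-2$, $-8/5$ and $-4/3$, and the case of $r_2b_5$ is symmetric. This gives (d). For $i,j\le3$, the segment $r_ib_j$ meets the horizontal line through $r_2$ at an abscissa in $[-2,-1]$, $\{0\}$ or $[1,2]$, according as $i=1$, $2$ or $3$. The same holds for the horizontal line through $b_2$, with $j$ in place of $i$. This gives (e).

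For (f), observe that $z$ is interior to the triangle $r_1r_2r_3$, and that a segment $r_kb_j$ can meet this triangle only at its own endpoint $r_k$. So for small $\varepsilon$, the red endpoint of $s$ is in $R_i$. Consider the line on which $R_i$ was placed. If the blue endpoint of $s$ and the point $z$ are on opposite sides of this line, then $s$ and $zp$ can meet only at a common endpoint. In coordinates $(X,Y)$, the line of $R_1$ is $X-Y=2$, and the only blue cluster on the same side as $z$ is $B_5$. The line of $R_2$ and $R_3$ is $X+Y=-2$, and the only blue cluster on the same side as $z$ is $B_4$.
\end{proof}

These statements concern finitely many points and segments, and they persist under sufficiently small perturbations. We perturb $P$ into general position. From here on, the analysis of a step uses only Lemma~\ref{lem:geometry} and the sizes of the clusters, both of which are mirror-symmetric.

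\subsection{Analysis of one step}

\begin{lemma}\label{lem:onestep}
If $N$ and $N'$ are compatible $BR$-matchings of $P$, then $w=w_{N'-N}$ satisfies $|w(\bar z)-w(z)|\le1$.
\end{lemma}
\begin{proof}
Let $U=N\cup N'$. Its components are single segments and pairwise disjoint simple polygons. By (b), a polygon that encloses $z$ has a vertex in $B_4\cup B_5$, so by (a) it is not enclosed by another polygon. Hence at most one polygon encloses $z$, and $|w(z)|\le1$. Likewise, $|w(\bar z)|\le1$. We may therefore assume that $w(z)$ and $w(\bar z)$ are both nonzero.

Say that $z$ \emph{sees} $R_i$ if, for each $p\in R_i$, the segment $zp$ meets $U$ only at $p$. Define in the same way when $\bar z$ sees $B_j$. A \emph{link} is a bridge $pq$ of $U$ from a cluster seen by $z$ to a cluster seen by $\bar z$. It is enough to find a link. Indeed, the path $z,p,q,\bar z$ then meets only one component of $U$. Every other polygon encloses both of $z$ and $\bar z$ or neither, and so $|w(\bar z)-w(z)|\le1$.

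Since $w(z)\neq0$, statements (b) and (c) show that $U$ contains a segment of exactly one of the types $R_3B_4$ and $R_1B_5$. We call the lower half \emph{left} in the first case and \emph{right} in the second.

\begin{itemize}
\item Suppose that the lower half is left. Let $L\in\{N,N'\}$ contain a segment of type $R_3B_4$. In $L$, fewer than $m$ points of $B_4$ are available to the $m$ points of $R_1$, and there is no segment of type $R_1B_5$. So $L$ has a bridge from $R_1$. By (d), $U$ has no segment of type $R_2B_4$. By (f), $z$ sees $R_1$ and $R_2$.
\item Suppose that the lower half is right. As $|R_3|\ge|B_5|$, the same counting shows that $U$ has a bridge from $R_3$. By (f), $z$ sees $R_3$.
\end{itemize}
By symmetry, the upper half is also either left or right. If it is left, then $U$ has a bridge to $B_1$, and $\bar z$ sees $B_1$ and $B_2$. If it is right, then $U$ has a bridge to $B_3$, and $\bar z$ sees $B_3$.

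If both halves are left, then $U$ has a bridge from $R_1$ and a bridge to $B_1$. They do not cross, so by (e) one of them has type $R_1B_1$, and it is a link. If both halves are right, we obtain a link of type $R_3B_3$ in the same way.

The two remaining cases are mirror versions of each other, so assume that the lower half is left and the upper half is right. Then $z$ sees $R_1$ and $R_2$, and $\bar z$ sees $B_3$. A bridge from $R_1\cup R_2$ to $B_3$ would be a link, so assume that $U$ has none. The bridge to $B_3$ then starts in $R_3$, and by (d), $U$ has no segment of type $R_2B_5$. It has none of type $R_2B_4$ either. Thus all $m$ points of $R_2$ lie on bridges of $L$. Counting also its bridge from $R_1$, the matching $L$ has at least $m+1$ bridges from $R_1\cup R_2$ to $B_1\cup B_2$. Since $|B_1|=|B_2|=m$, one of these ends in $B_1$ and another ends in $B_2$. By the mirror version of (d), the first one excludes all segments of type $R_4B_2$ from $U$. By the mirror version of (f), $\bar z$ therefore sees $B_2$, and the second bridge is a link.
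\end{proof}

\subsection{Two distant matchings}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\min\{t,m\}$. Consider the perfect matchings of $P$, with crossings allowed for the moment, that have the following number of segments of each type:
\[
\begin{array}{c|c|c|c|c|c|c|c}
R_1B_5 & R_2B_4 & R_3B_1 & R_4B_3 & R_3B_2 & R_5B_3 & R_5B_2 & R_3B_3\\ \hline
m & m & m & m & k & k & m-k & t-k
\end{array}
\]
These numbers add up to the size of each cluster, so such matchings exist. Let $M$ be one of minimum total length.

Among the eight corresponding segments between anchors, any two without a common anchor are disjoint, except for $r_5b_2$ and $r_3b_3$. These two types are not both used, since $m-k=0$ or $t-k=0$. So for small $\varepsilon$, two crossing segments of $M$ would have endpoints in a common cluster. Exchanging these endpoints would preserve the number of segments of each type and decrease the total length. Hence $M$ is a $BR$-matching. Let $M'$ be the $BR$-matching obtained in the same way after replacing each type $R_iB_j$ by its mirror type $R_jB_i$.

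By (b), the downward ray from $z$ is crossed by $m$ segments of $M$, of type $R_1B_5$, and by $m$ segments of $M'$, of type $R_3B_4$. In the chain $M'-M$, all of them are directed from right to left, so $w_{M'-M}(z)=-2m$. The upward ray from $\bar z$ is crossed by $m$ segments of $M$, of type $R_4B_3$, and by $m$ segments of $M'$, of type $R_5B_1$. In $M'-M$ these are again directed from right to left, so $w_{M'-M}(\bar z)=2m$.

For any transformation $M=M_0,\ldots,M_d=M'$, Lemma~\ref{lem:onestep} now gives
\[
4m=\sum_{i=1}^{d}\bigl(w_{M_i-M_{i-1}}(\bar z)-w_{M_i-M_{i-1}}(z)\bigr)\le d .\qedhere
\]
\end{proof}

\section{Remarks}

Our two bounds agree for $n=5$, but for large $n$ they only place $D(n)/n$ between $4/5-o(1)$ and $1$. We have not been able to close this gap. The results above do restrict how it could be closed. By Theorem~\ref{thm:spiral}, any improvement of the upper bound must use steps that exchange nested cycles simultaneously. By Theorem~\ref{thm:upper}, a lower bound of $n-o(n)$ would need two matchings with $\delta(M,M')=n-o(n)$. The counting in Lemma~\ref{lem:range} shows that a single line would then cross all but $o(n)$ segments of both matchings.

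\end{document}
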